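\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=0pt,topsep=2pt}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Far}{\mathsf{Far}}
\newcommand{\own}{\mathsf{own}}
\newcommand{\spn}{\mathsf{span}}

\title{An Elementary Sensitivity Oracle for Single-Source Mincuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much structure theory does it take to find the vertices whose mincut value to a source drops when an edge fails? Bhanja, Parter, and Petruschka [2026] proved that an undirected multi-graph on $n$ vertices can be preprocessed into $O(n)$ space so that these vertices are found in $O(n)$ time. Their proof builds on the connectivity carcass of Dinitz and Vainshtein [STOC'94]. We show:
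\begin{itemize}
\item The theorem has a short, self-contained proof that uses neither the carcass nor a cactus. The only facts it needs about the cut function are submodularity and posimodularity.
\item The resulting $O(n)$ space oracle spends constant time per reported vertex. The earlier output-sensitive oracle takes $O(n^{1.5})$ space and $O(\log^2 n)$ time per vertex.
\end{itemize}
The proof gives an explicit description of the answer. The affected vertices of largest mincut value form at most two intervals in one fixed ordering of the vertices. A vertex of smaller value is affected exactly when its farthest mincut contains an endpoint of the failed edge.
\end{abstract}

\section{Introduction}

Consider an undirected multi-graph $G=(V,E)$ with $n$ vertices, one of which is a fixed source $s$. The \emph{mincut value} of a vertex $u\neq s$ is the least number of edges that must be removed to disconnect $u$ from $s$. We call $u$ \emph{affected} by an edge $e$ if deleting $e$ lowers this value. A Gomory--Hu tree~\cite{GH61} stores one mincut for each vertex in $O(n)$ total space. However, $u$ is affected as soon as $e$ crosses any of its mincuts, and there may be exponentially many. A \emph{sensitivity oracle} is a data structure that receives $e$ and lists the affected vertices.

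For a single destination $u$, the work of Picard and Queyranne~\cite{PQ80} gives an $O(n)$ space oracle. Baswana and Pandey~\cite{BP22} handled all pairs of vertices in $O(n^2)$ space. Baswana, Gupta, and Knollmann~\cite{BGK22} obtained $O(n)$ space for the single-source problem when an edge is inserted instead of deleted. For failures, Bhanja, Parter, and Petruschka~\cite[Theorem~1.1]{BPP26a} recently achieved $O(n)$ space and $O(n)$ query time.

Their proof starts from the skeleton, vertex projections and edge projections of the \emph{connectivity carcass}~\cite{DV94,BP25}, a representation of Steiner mincuts with a substantial theory of its own. It then develops further carcass tools, a framework of representatives, a translation of queries to anchor vertices, and a case analysis of projection paths~\cite[Sections~4--8]{BPP26a}. This prompts the following question.
\begin{center}
\emph{Can linear space be reached directly, by uncrossing pairs of mincuts?}
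\end{center}

\medskip\noindent\textbf{An Elementary Oracle.}
We show that it can, and that the direct argument also gives optimal query time.

\begin{theorem}\label{thm:main}
Every undirected multi-graph $G=(V,E)$ with $n$ vertices and source $s$ has an $O(n)$ space data structure that, on input $e\in E$, lists the set $X$ of vertices affected by $e$ in $O(1+|X|)$ time.
\end{theorem}

As $|X|<n$, this contains the main theorem of~\cite{BPP26a}. For failures, it also improves their output-sensitive oracle~\cite[Theorem~1.2(2)]{BPP26a}, which has $O(n^{1.5})$ space and $O(\log^2 n)$ time per vertex.

The oracle consists of an ordering of the vertices, two binary trees, and a DAG in which each node has at most two parents. A query reads one interval off each tree and makes one upward search in the DAG. The only result used without proof is the constant-time algorithm for lowest common ancestors (LCAs) in a tree~\cite{HT84}, and the $O(n)$ query time of~\cite{BPP26a} does not need even that.

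\medskip\noindent\textbf{All-Pairs Queries.}
A reduction from~\cite{BPP26a} turns Theorem~\ref{thm:main} into an all-pairs oracle. It improves on the $O(n^{2.5})$ space and $O(\log^2 n)$ time per pair of~\cite[Theorem~1.3]{BPP26a}.

\begin{corollary}\label{cor:allpairs}
Every undirected multi-graph with $n$ vertices has an $O(n^2)$ space data structure that, on input an edge $e$, lists the $p$ vertex pairs whose mincut value drops when $e$ is deleted in $O(1+p)$ time.
\end{corollary}

\medskip\noindent\textbf{Related Works.}
Both structures in the oracle are known: the DAG is the \emph{farthest mincut DAG} of~\cite{BGK22}, and the trees are the \emph{ancestor trees} of Cheng and Hu~\cite{CH91}. The idea of answering failure queries by searching upwards in this DAG is from~\cite{BPP26a}. The second case of Lemma~\ref{lem:key} below is the uncrossing step of their Lemma~5.3, and Lemmas~\ref{lem:two} and~\ref{lem:below} play the roles of their representative cuts and nodes. Hartmann and Wagner~\cite{HW13} use similar uncrossing to recognize Gomory--Hu cuts that survive a deletion. Passing to the members of a set family that overlap no other member is a standard step in cactus representations~\cite{DKL76} and modular decomposition~\cite{CHM81}. The new parts here are the description by two intervals and their retrieval from ancestor trees. These replace the skeletons, projections and anchors.

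Two later papers reach $O(n)$ space for all pairs, under insertions~\cite{BKP26} and under failures~\cite{BPP26b}. Both rely on the carcass. The failure oracle of~\cite{BPP26b} takes $O(n)$ time for one pair, so running it on every destination answers a single-source query in $O(n^2)$ time. We do not reprove those all-pairs results.

\medskip\noindent\textbf{Future Directions.}
It would be interesting to remove the carcass from~\cite{BKP26,BPP26b} as well. Another question is whether a single given destination can be tested in constant time and linear space. Our description reduces this test to two reachability queries in the farthest mincut DAG, which~\cite{BPP26a} supports in $O(n^{1.5})$ space.

\section{Preliminaries}\label{sec:prelim}

We assume that $G$ is connected. This loses nothing: outside the component of $s$, no vertex is ever affected and no edge affects a vertex, and one bit per vertex identifies that component. Space is counted in words of $O(\log n)$ bits. The oracle only compares mincut values with each other, so it may store their ranks in their place.

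The \emph{capacity} $c(A)$ of $A\subseteq V$ counts the edges with exactly one endpoint in $A$. The set $A$ \emph{separates} $x,y$ if it contains exactly one of them. We always name a cut by its side that avoids $s$. For $u\neq s$, let
\[
\lambda(u)=\min\{c(A) : u\in A\subseteq V\setminus\{s\}\}.
\]
A set $A$ attaining this minimum is a \emph{$u$-mincut}, and $u$ is an \emph{owner} of $A$. A \emph{mincut} is a set with at least one owner, and its \emph{owner set} is
\[
\own(A)=\{u\in A : \lambda(u)=c(A)\}.
\]
Deleting $e=\{x,y\}$ subtracts one from the capacity of each set that separates $x,y$ and changes no other capacity. Hence $u$ is affected by $e$ if and only if some $u$-mincut separates $x,y$.

The three lemmas of this section are known; Appendix~\ref{app:prelim} proves them in full. The first is the usual uncrossing lemma.

\begin{lemma}\label{lem:uncross}
Let $A$ be an $a$-mincut and let $B$ be a $b$-mincut, where possibly $a=b$.
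\begin{enumerate}[label=(\alph*)]
\item If $a\in B$, then $A\cap B$ is an $a$-mincut and $A\cup B$ is a $b$-mincut.
\item If $a\notin B$ and $b\notin A$, then $A\setminus B$ is an $a$-mincut, and no edge joins $A\cap B$ to $V\setminus(A\cup B)$.
\end{enumerate}
\end{lemma}

By (a), the union of all $u$-mincuts is a $u$-mincut. It is called the \emph{farthest} one and denoted $\Far(u)$. The \emph{farthest mincut DAG} $\cD$ has the distinct sets $\Far(u)$, $u\neq s$, as its nodes. The \emph{parents} of a node are the inclusion-minimal nodes that strictly contain it.

\begin{lemma}[Farthest mincut DAG~\cite{BGK22}]\label{lem:dag}
If $v\in\Far(u)$, then $\Far(v)\subseteq\Far(u)$ and $\lambda(v)\le\lambda(u)$. Moreover, no node of $\cD$ has more than two parents.
\end{lemma}

The last lemma concerns arbitrary sets, and its space bound does not depend on how many there are.

\begin{lemma}[Ancestor tree~\cite{CH91}]\label{lem:tree}
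Fix a finite list of subsets of $V$, each carrying a label of $O(1)$ words. There is an $O(n)$ space data structure that, given $x,y\in V$, returns in $O(1)$ time the label of the first set in the list that separates $x,y$, or reports that no set in the list does.
\end{lemma}

\section{Technical Overview}\label{sec:overview}

From here on, $e=\{x,y\}\in E$ is the failed edge and $X$ is the set of vertices it affects.

\subsection{Key Insight: All or Nothing}

The set $X$ is defined by the mincuts of the affected vertices. We learn its shape from the mincuts of the \emph{unaffected} ones.

\begin{lemma}\label{lem:key}
A mincut with an unaffected owner contains either all of $X\cup\{x,y\}$ or none of it.
\end{lemma}
\begin{proof}
Let $U$ be a $u$-mincut with $u\notin X$. No $u$-mincut separates $x,y$, so $U$ contains both or neither. Take any $w\in X$ and a $w$-mincut $W$ that separates $x,y$.
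\begin{itemize}
\item Suppose $x,y\notin U$. If $w\in U$, then $U\cup W$ is a $u$-mincut by Lemma~\ref{lem:uncross}(a), and it separates $x,y$. Hence $w\notin U$.
\item Suppose $x,y\in U$. If $w\notin U$, then Lemma~\ref{lem:uncross} gives the $u$-mincut $U\cap W$ when $u\in W$, and the $u$-mincut $U\setminus W$ when $u\notin W$. Each of these separates $x,y$. Hence $w\in U$.\qedhere
\end{itemize}
\end{proof}

\subsection{Splitting the Query at a Threshold}

When $X\neq\emptyset$, define the \emph{threshold} of $e$ as $k=\max_{u\in X}\lambda(u)$. Equivalently, $k$ is the largest capacity of a mincut that separates $x,y$. We split the query in two.
\begin{enumerate}[label=\textbf{(Q\arabic*)},leftmargin=*]
\item Given $e$, decide whether $X$ is empty. If it is not, find $k$ and report $X_{=}=\{u\in X:\lambda(u)=k\}$.
\item Given $e$ and $k$, report $X_{<}=\{u\in X:\lambda(u)<k\}$.
\end{enumerate}

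An ancestor tree for the list of all mincuts, sorted by decreasing capacity, finds $k$. Below the threshold, Lemma~\ref{lem:key} leaves little to do. A mincut of capacity less than $k$ cannot contain all of $X$, so if it contains $x$ or $y$, then all its owners are affected. Thus Query~(Q2) only involves farthest mincuts.

At the threshold, we will see that $X_{=}$ is the union of the owner sets of two mincuts. An owner set is too large to serve as a label, so we keep only its first and last vertex in a suitable ordering. The interval between them may contain other vertices, but Lemma~\ref{lem:key} will show that these lie in $X_{=}$ too. Two ancestor trees, which break ties from opposite ends of the ordering, then find the two intervals.

\subsection{Organization}

Sections~\ref{sec:at} and~\ref{sec:below} handle Queries~(Q1) and~(Q2), and together prove Theorem~\ref{thm:main}. Section~\ref{sec:allpairs} proves Corollary~\ref{cor:allpairs}. Appendix~\ref{app:prelim} has the proofs for Section~\ref{sec:prelim}. Appendix~\ref{app:prep}, which the theorem does not need, shows how to build the oracle in polynomial time.

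\section{Vertices at the Threshold}\label{sec:at}

\begin{lemma}\label{lem:q1}
Query~(Q1) can be answered in $O(1+|X_{=}|)$ time using $O(n)$ space.
\end{lemma}

\subsection{Construction}

Two sets \emph{overlap} if they intersect and neither contains the other. Call an owner set \emph{solid} if it overlaps no owner set. Any two solid sets are nested or disjoint. We can therefore number $V\setminus\{s\}$ by $1,\dots,n-1$ so that every solid set is an interval: add all singletons to the family, and number the leaves of its containment forest in depth-first order. We identify vertices with their numbers.

For a mincut $A$, let $\ell(A)$ and $r(A)$ be its smallest and largest owner, and let $\spn(A)=[\ell(A),r(A)]$. Give $A$ the label $(c(A),\ell(A),r(A))$. Arrange all mincuts in two lists, breaking any remaining ties arbitrarily:
\begin{itemize}
\item the \emph{left list} is sorted by decreasing $c$, then by increasing $\ell$, then by decreasing $r$;
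\item the \emph{right list} is sorted by decreasing $c$, then by decreasing $r$, then by increasing $\ell$.
\end{itemize}
We store the numbering and, for each list, the structure of Lemma~\ref{lem:tree}. This takes $O(n)$ space.

\subsection{Query Algorithm}

Look up $x,y$ in both structures. If no mincut separates them, then $X=\emptyset$. Otherwise we obtain the labels of the first separating mincut $L$ of the left list and the first separating mincut $R$ of the right list. Return $c(L)$ as the threshold and report $\spn(L)\cup\spn(R)$. This takes constant time plus constant time per reported vertex.

\subsection{Correctness}\label{sec:correct}

Assume $X\neq\emptyset$, and let $\cK$ be the family of mincuts of capacity $k$ that separate $x,y$. By definition, $X_{=}=\bigcup_{A\in\cK}\own(A)$. Both lists are sorted by decreasing capacity, so $L,R\in\cK$ and the returned threshold is correct. We first show that enlarging an owner set to its span adds no wrong vertex.

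\begin{lemma}\label{lem:span}
For every $A\in\cK$, we have $\spn(A)\subseteq X_{=}$.
\end{lemma}
\begin{proof}
Choose an owner set $P=\own(M)$ that is inclusion-maximal subject to $\own(A)\subseteq P\subseteq X_{=}$. It suffices to show that $P$ is solid, because then $P$ is an interval and contains $\spn(A)$.

Let $Q=\own(B)$ be an owner set that shares a vertex $v$ with $P$. Then $M$ and $B$ are both $v$-mincuts, of capacity $\lambda(v)=k$.
\begin{itemize}
\item Suppose $Q\subseteq X$. By Lemma~\ref{lem:uncross}(a), $M\cup B$ is a mincut of capacity $k$, so its owner set is $P\cup Q\subseteq X_{=}$. The maximality of $P$ gives $Q\subseteq P$.
\item Otherwise $B$ has an unaffected owner. Since $B$ contains $v\in X$, Lemma~\ref{lem:key} gives $P\subseteq X\subseteq B$. Every vertex of $P$ has mincut value $k=c(B)$, so $P\subseteq Q$.
\end{itemize}
In neither case does $Q$ overlap $P$.
\end{proof}

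The next lemma is where we use that $x$ and $y$ are adjacent.

\begin{lemma}\label{lem:two}
There are $M_1,M_2\in\cK$, possibly equal, such that every member of $\cK$ is contained in $M_1$ or in $M_2$.
\end{lemma}
\begin{proof}
Let $A,B\in\cK$ both contain $x$, and let $a,b$ be respective owners. The edge $e$ joins $A\cap B$ to $V\setminus(A\cup B)$, so $a\in B$ or $b\in A$ by Lemma~\ref{lem:uncross}(b). By Lemma~\ref{lem:uncross}(a), $A\cup B$ is then a mincut of capacity $k$, and it contains $x$ but not $y$. Thus the members of $\cK$ containing $x$ are closed under union, and likewise those containing $y$. Let $M_1,M_2$ be the largest members of these two classes. If one class is empty, use the other twice.
\end{proof}

Put $I_i=\spn(M_i)=[\ell_i,r_i]$. If $A\in\cK$ lies in $M_i$, then $\own(A)\subseteq\own(M_i)$, as the two capacities are equal. So the span of each member of $\cK$ lies in $I_1$ or in $I_2$. Together with Lemma~\ref{lem:span}, this gives
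\[
X_{=}=I_1\cup I_2.
\]
It remains to check that the query finds these intervals. If one contains the other, then the larger contains the span of every member of $\cK$, so it equals both $\spn(L)$ and $\spn(R)$. Otherwise we may assume $\ell_1<\ell_2$ and $r_1<r_2$. Then $\ell_1$ is the smallest left end among the spans of $\cK$, and any of them that starts at $\ell_1$ lies in $I_1$. Hence $\spn(L)=I_1$, and symmetrically $\spn(R)=I_2$. This proves Lemma~\ref{lem:q1}.

\section{Vertices Below the Threshold}\label{sec:below}

\begin{lemma}\label{lem:q2}
Query~(Q2) can be answered in $O(1+|X_{<}|)$ time using $O(n)$ space.
\end{lemma}

\subsection{Construction}

Each node $F$ of $\cD$ stores $c(F)$, pointers to its at most two parents, and the list of vertices $u$ with $\Far(u)=F$. Each vertex $u\neq s$ stores a pointer to $\Far(u)$. The lists are non-empty and partition $V\setminus\{s\}$, so the space is $O(n)$.

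\subsection{Query Algorithm}

Search $\cD$ along parent pointers, starting from $\Far(z)$ for each $z\in\{x,y\}\setminus\{s\}$. Visit a node, including a starting node, only if its capacity is less than $k$. Report the list of every visited node. Visited nodes are marked so that none is visited twice, and are unmarked at the end. Each visit examines at most two parents and reports at least one new vertex. So the query takes constant time plus constant time per reported vertex.

\subsection{Correctness}

\begin{lemma}\label{lem:below}
A vertex $u$ with $\lambda(u)<k$ is affected if and only if $\Far(u)$ contains $x$ or $y$.
\end{lemma}
\begin{proof}
($\Rightarrow$) A $u$-mincut that separates $x,y$ contains one of them, and it lies in $\Far(u)$.

($\Leftarrow$) If $u$ were unaffected, Lemma~\ref{lem:key} would give $X\subseteq\Far(u)$. As $X$ has a vertex of mincut value $k$, this would force $k\le c(\Far(u))=\lambda(u)$.
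\end{proof}

Every visited node contains $x$ or $y$ and has capacity less than $k$, so every reported vertex lies in $X_{<}$. Conversely, let $u\in X_{<}$, and say $x\in\Far(u)$. By Lemma~\ref{lem:dag}, $\Far(x)\subseteq\Far(u)$, so a path of parent pointers leads from $\Far(x)$ to $\Far(u)$. All nodes on this path are subsets of $\Far(u)$, and by the same lemma their capacities are at most $\lambda(u)<k$. The search therefore visits $\Far(u)$ and reports $u$. This proves Lemma~\ref{lem:q2}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Store the structures of Lemmas~\ref{lem:q1} and~\ref{lem:q2}. Run Query~(Q1) and, unless $X=\emptyset$, run Query~(Q2) with the threshold it returns. The output is $X_{=}\cup X_{<}=X$, and the time is $O(1+|X|)$.
\end{proof}

\section{All-Pairs Queries: Proof of Corollary~\ref{cor:allpairs}}\label{sec:allpairs}

We follow the reduction of~\cite[Section~9.4]{BPP26a}. Store the oracle of Theorem~\ref{thm:main} for every source $u$, and write $X(u)$ for its output on $e$. Then $w\in X(u)$ if and only if $u\in X(w)$.

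If $X(u)\neq\emptyset$, then $X(u)$ contains $x$ or $y$. Indeed, with $u$ as the source, take a mincut $W$ that separates $x,y$, say with $x\in W$. By Lemma~\ref{lem:uncross}(a), $\Far(x)\cap W$ is an $x$-mincut, and it separates $x,y$.

Hence the sources with non-empty output are exactly those in $X(x)\cup X(y)$. We find them with two queries and then query each of them. This second round produces every affected pair exactly twice, and we report it from the source with the smaller identifier. The total time is $O(1+p)$.\qed

\appendix

\section{Proofs for Preliminaries}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:uncross}]
Let $d$ be the number of edges between $A\cap B$ and $V\setminus(A\cup B)$. Counting the contribution of each edge gives
\[
c(A)+c(B)\ge c(A\cap B)+c(A\cup B),\qquad
c(A)+c(B)=c(A\setminus B)+c(B\setminus A)+2d.
\]
All these sets avoid $s$. In (a), $a\in A\cap B$ and $b\in A\cup B$, so $c(A\cap B)\ge c(A)$ and $c(A\cup B)\ge c(B)$. The first relation forces equality in both. In (b), $a\in A\setminus B$ and $b\in B\setminus A$, so $c(A\setminus B)\ge c(A)$ and $c(B\setminus A)\ge c(B)$. The second relation forces equality in both, and $d=0$.
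\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dag}]
If $v\in\Far(u)$, then $\lambda(v)\le c(\Far(u))=\lambda(u)$. Also, $\Far(v)\cup\Far(u)$ is a $u$-mincut by Lemma~\ref{lem:uncross}(a), so $\Far(v)\subseteq\Far(u)$.

Suppose a node has three parents $F_i=\Far(u_i)$, $i=1,2,3$. None contains another, so $u_i\notin F_j$ for $i\neq j$ by the first part. The set $F_1\cap F_2\cap F_3$ is non-empty and avoids $s$. As $G$ is connected, some edge $\{v,w\}$ has $v$ inside this set and $w$ outside it, say $w\notin F_3$. For $i=1,2$, Lemma~\ref{lem:uncross}(b) applied to $F_i$ and $F_3$ shows that $F_i\setminus F_3$ is a $u_i$-mincut and that $w\in F_i$. Now $F_1\setminus F_3$ and $F_2\setminus F_3$ both contain $w$ and both avoid $v$. This contradicts Lemma~\ref{lem:uncross}(b) for these two mincuts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Build a binary tree whose nodes are subsets of $V$, starting from the root $V$. A node $S$ is a leaf if no listed set separates two of its vertices. Otherwise, let $A$ be the first listed set that does, write its label at $S$, and give $S$ the children $S\cap A$ and $S\setminus A$. The leaves partition $V$, so there are fewer than $2n$ nodes. We store only the shape of the tree, the labels, and a pointer from each vertex to its leaf.

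If $x,y$ share a leaf, no listed set separates them. Otherwise, the set $A$ chosen at the LCA $S$ of their leaves separates them, and no earlier set does because $x,y\in S$. Walking up the tree finds $S$ in $O(n)$ time. With $O(n)$ additional words, LCAs in a fixed rooted tree of $O(n)$ nodes can be found in $O(1)$ time~\cite{HT84}.
\end{proof}

\section{Polynomial-Time Preprocessing}\label{app:prep}

Like~\cite[Theorem~1.1]{BPP26a}, Theorem~\ref{thm:main} makes no claim about preprocessing time. Still, there is no need to enumerate all mincuts. One maximum flow yields the inclusion-minimal and inclusion-maximal minimum cuts between two given vertex sets~\cite{PQ80}. This gives all $\lambda(u)$ and $\Far(u)$, and hence $\cD$.

For each edge $e$ with $X\neq\emptyset$, find $k$ and $X_{=}$ by recomputing the mincut values without $e$. For each $u\in X_{=}$, compute the largest $u$-mincut that contains $x$ and avoids $y$, if there is one, and do the same with $x,y$ exchanged. Taking the union in each of the two classes gives the cuts $M_1,M_2$ of Lemma~\ref{lem:two}. The argument in Section~\ref{sec:correct} holds for any lists of mincuts that include $M_1,M_2$, so we list only these cuts, over all edges.

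That argument uses the numbering only through Lemma~\ref{lem:span} for $A=M_i$, where the solid set $P$ has to be an interval. Here $\own(M_i)\subseteq P\subseteq X_{=}=\own(M_1)\cup\own(M_2)$. If $P\neq\own(M_i)$, then $P$ meets $\own(M_{3-i})$, and so contains it by the first case in the proof of Lemma~\ref{lem:span}. Thus $P=X_{=}$ if $X_{=}$ is an owner set, and $P=\own(M_i)$ otherwise. To tell which, test whether the inclusion-minimal minimum cut between $X_{=}$ and $s$ has capacity $k$ and owner set $X_{=}$. The sets $P$ found over all edges are solid, hence pairwise nested or disjoint, and we number the vertices to make these sets intervals.

\end{document}
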